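\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\pt}{\partial_t}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Stability of spheres by a single contraction]{Stability of spheres in the Stefan problem with surface tension by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Had\v zi\'c's theorem that linearly stable spheres are asymptotically stable in the two-phase Stefan problem with surface tension. The solution and its limiting sphere come from one contraction. The linear estimate behind it is the energy identity of a self-adjoint operator.
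\end{abstract}
\maketitle

\section{Introduction}

This note concerns the long-time behavior of a nearly round solid immersed in its melt. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let the closed hypersurface $\Gamma(t)\subset\Omega$ enclose the solid. Write $\nu$ for the unit normal pointing into the liquid, $V$ for the velocity along $\nu$, and $\kappa=\operatorname{div}_\Gamma\nu$. Brackets denote the value in the liquid minus the value in the solid. The temperature $v$ and the interface obey
\begin{align}
v_t-\Delta v&=0&&\text{in }\Omega\setminus\Gamma,\label{heat}\\
v&=\kappa&&\text{on }\Gamma,\label{gt}\\
V&=[v_\nu]&&\text{on }\Gamma,\label{stefan}\\
\partial_nv&=0&&\text{on }\partial\Omega\text{, in the weak sense.}\label{neumann}
\end{align}
Each sphere $S_R(\ba)$ bounding a ball compactly contained in $\Omega$ is a steady state, with temperature $(n-1)/R$. Its linear stability is decided by the sign of
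\[
\zeta_R=\frac1{|\Omega|}-\frac{n-1}{|S_R|R^2}.
\]
We describe a perturbation of it by
\[
u=v-\frac{n-1}R,\qquad \Gamma(t)=\{\ba+(R+f(t,\xi))\xi:\ \xi\in\Sp\}.
\]
Fix a smooth domain $D\supset\overline{B_R(\ba)}$. If $\partial\Omega$ is smooth we may take $D=\Omega$; otherwise we take $D\Subset\Omega$. At each time let $\|(u,f)\|_N=\|u\|_{N,\Gamma}+\|f\|_N$, where
\begin{equation}\label{norm}
\begin{aligned}
\|u\|_{N,\Gamma}&=\sum_{j=0}^N\Big(\|\pt^ju\|_{H^1(\Omega\setminus\Gamma)}+\|\pt^ju\|_{H^{2(N-j)+1}(D\setminus\Gamma)}\Big),\\
\|f\|_N&=\sum_{j=0}^N\|\pt^jf\|_{H^{2(N-j)+2}(\Sp)}.
\end{aligned}
\end{equation}
At $t=0$ the time derivatives are computed from \eqref{heat} and \eqref{stefan}. The data are \emph{compatible to order $N$} if these derivatives satisfy \eqref{gt} differentiated in time up to $N$ times, and \eqref{neumann} differentiated up to $N-1$ times. This is necessary for the solution to be continuous in the norm at $t=0$.

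We call a solution \emph{classical} if, on compact time intervals, $f\in C_tC^4$ and $f_t\in C_tC^1$, the functions $v_t,\nabla v,\nabla^2v$ are continuous in $D$ up to $\Gamma$ from either side, and $v_t,\nabla v\in L^2_tL^2(\Omega)$. For the values of $N$ below, every solution with locally bounded norm is classical.

\begin{theorem}[Had\v zi\'c \cite{Ha}]\label{main}
Let $\zeta_R>0$ and $N>n/2+4$. There are $\epsilon,\gamma,C>0$ with the following property. If the data are compatible to order $N$ and
\[
\delta:=\|(u,f)(0)\|_N<\epsilon,
\]
then \eqref{heat}--\eqref{neumann} has a unique global classical solution. There is a sphere $S_{\bar R}(\bar\ba)$ with $|\bar R-R|+|\bar\ba-\ba|\le C\delta$ such that the perturbation $(\bar u,\bar f)$ relative to it satisfies
\[
\|(\bar u,\bar f)(t)\|_N\le C\delta e^{-\gamma t},\qquad t\ge0.
\]
\end{theorem}

\noindent{\bf Remark.} In \cite{Ha} the domain is of class $C^1$, while all derivatives are measured up to $\partial\Omega$, which presupposes a smooth boundary. The set $D$ lets us treat both situations.

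\smallskip
\noindent{\bf Remark.} For $D=\Omega$, the norm \eqref{norm} counts the same derivatives as the energy in which stability is proved in \cite[Theorem 6.1]{Ha}. The norm displayed in the introduction of \cite{Ha} is identified there with that energy, but has one derivative of $u$ less:
\[
\|(u,f)\|_N^*=\sum_{j=0}^N\|\pt^ju\|_{H^{2(N-j)}(\Omega\setminus\Gamma)}+\|f\|_N.
\]
(Only the gradient of $f$ is displayed there. The mean of $f$ is then controlled by \eqref{gt} at the extrema of $f$, and its time derivatives by \eqref{stefan}.) Since $\|\cdot\|_{N-1}\le C\|\cdot\|_N^*$, Theorem \ref{main} already gives global existence and exponential convergence when this norm is small. The same iteration also gives decay of the norm itself.

\begin{theorem}\label{second}
Let $\zeta_R>0$, $N>n/2+5$, and let $D=\Omega$ be smooth. Suppose that the data are compatible to order $N-1$ and that $\|(u,f)(0)\|_N^*$ is small enough. Then for every $t_0>0$ there is $C_1$ such that
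\[
\|(\bar u,\bar f)(t)\|_N^*\le\|(\bar u,\bar f)(t)\|_N\le C_1e^{-\gamma t},\qquad t\ge t_0.
\]
If the data are compatible to order $N$ and have finite energy, $\|(u,f)(0)\|_N<\infty$, then one may take $t_0=0$.
\end{theorem}

For data of infinite energy, which the proof in \cite{Ha} does not reach either, we claim no bound in $\|\cdot\|_N^*$ as $t\downarrow0$.

\subsection{Notation}
We translate so that $\ba=0$, and put $S=S_R(0)$ and $\xi=x/|x|$. Functions on $S$ and on $\Sp$ are identified through $\xi$. The operators $\nabla_\xi,\Delta_\xi$ are those of the unit sphere, while $\int_S$ refers to the area of $S$. Sobolev norms on $D\setminus S$ are taken on each side separately. We write $p\in L^2_\gamma$ if $e^{\gamma t}p\in L^2(0,\infty)$, and define $L^\infty_\gamma$ likewise. Set
\[
A=-R^{-2}(\Delta_\xi+n-1),\qquad B=A+nR^{-2}=R^{-2}(1-\Delta_\xi).
\]
On spherical harmonics of degree $l$, the operator $A$ equals $(l-1)(l+n-1)/R^2$. The operator $B:H^{s+2}(S)\to H^s(S)$ is invertible.

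Besides the spectral theorem and the basic facts about Sobolev spaces, we use three textbook estimates. The first two hold on $S$ and on smooth bounded domains.
\begin{itemize}
\item[(T1)] \cite[Ch.~13]{Ta} For $0\le s\le s'$ and $s'>n/2$,
\[
\|pq\|_{H^s}\le C\|p\|_{H^{s'}}\|q\|_{H^s},\qquad
\|pq\|_{H^s}\le C(\|p\|_{L^\infty}\|q\|_{H^s}+\|p\|_{H^s}\|q\|_{L^\infty}).
\]
\item[(T2)] \cite[Ch.~1]{LiMa} For $s\ge s'\ge0$, the space $L^2(0,\infty;H^s)\cap H^1(0,\infty;H^{s'})$ embeds in the bounded continuous functions with values in $H^{(s+s')/2}$.
\item[(T3)] \cite[Ch.~4]{Mc} Let $w\in H^1(\Omega)$ satisfy $\int_\Omega\nabla w\cdot\nabla\varphi=\int_\Omega p\varphi+\int_Sq\varphi$ for all $\varphi\in H^1(\Omega)$. For integers $m\ge0$ and $D\Subset D'\subset\Omega$,
\[
\|w\|_{H^{m+2}(D\setminus S)}\le C\big(\|p\|_{H^m(D'\setminus S)}+\|q\|_{H^{m+1/2}(S)}+\|w\|_{H^1(\Omega)}\big).
\]
If $\partial\Omega$ is smooth, $D=D'=\Omega$ is allowed.
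\end{itemize}

\subsection{Previous work}
Global weak solutions were constructed by Luckhaus \cite{Lu}, and local classical solutions near a plane by Escher, Pr\"uss and Simonett \cite{EsPrSi}. Had\v zi\'c and Guo studied the stability of planes and circles \cite{HaGu1,HaGu2}. The linear criterion for spheres is found in \cite{PrSi,HaGu2}. For the quasi-stationary problem see \cite{EsSi,AlFu}.

We know of two proofs of nonlinear stability for spheres in general domains. Had\v zi\'c \cite{Ha} follows a moving center by orthogonality conditions and a modulation equation. He proves high-order nonlinear energy estimates, constructs local solutions by the regularized iteration of \cite{HaGu1}, and continues them in time.

Pr\"uss, Simonett and Zacher \cite{PrSiZa2} treat more general material laws and rougher data. They use maximal $L^p$-regularity for parabolic problems with dynamic boundary conditions and a parametrization of the nonlinear manifold of states. They then adapt the normal form of \cite{PrSiZa1} and conclude by a contraction. The recent stability principle of Matioc and Walker \cite{MaWa} avoids maximal regularity. It concerns operators with a fixed linear domain, so it does not apply directly under the condition \eqref{gt}.

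\subsection{Motivation, methods and plan of the paper}
The linearized problem is symmetric with respect to the quadratic form
\[
\int_\Omega u^2+\int_SfAf.
\]
When $\zeta_R>0$, this form is an inner product on a complement of the steady solutions. The spectral theorem therefore solves the linear problem, with exponential decay and without loss of derivatives. An error in \eqref{gt} is absorbed by shifting $f$. The resulting solution spaces are built from Banach algebras, so the nonlinear terms are just convergent power series. Finally, the limiting sphere is made part of the unknown. One contraction on $(0,\infty)$ then gives existence and convergence together. No local existence theory, modulation equation, nonlinear energy estimate or $L^p$ theory is needed.

Several ingredients are borrowed. The change of variables is Hanzawa's \cite{Han}. The quadratic form and its relation to $\zeta_R$ appear in \cite{PrSi,HaGu2,Ha}. Treating the limit as an unknown in a space of exponentially decaying functions goes back at least to Sattinger \cite{Sa}. Beale \cite{Be} solved a free boundary problem globally by perturbing a linear estimate in parabolic Sobolev spaces. Our contribution is the elementary linear theory of Section \ref{se:linear}, which makes this scheme available here.

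Section \ref{se:fix} sets up the equations and the spaces. Section \ref{se:linear} treats the linear problem, and Section \ref{se:global} proves the theorems. The chain-rule computations are in the appendix.

\section{Fixing the domain. The function spaces}\label{se:fix}

\subsection{The transformed problem}
Choose a smooth cut-off $\eta$, equal to $1$ near $R$, such that $\eta(|x|)$ is supported in a thin shell inside $D\setminus\{0\}$. Put
\[
Ef=\eta(|x|)f(\xi),\qquad \Phi=x+(Ef)\xi,\qquad w=u\circ\Phi,\qquad z=(w,f).
\]
For $f$ small in $C^1$, the map $\Phi$ is a diffeomorphism of $\Omega$ that takes $S$ to $\Gamma$. Let $M$ be the inverse transpose of its Jacobian matrix, and let $r=R+f$ and $W=(r^2+|\nabla_\xi f|^2)^{1/2}$. Define $\cN(z)=(F,h,g)$ by
\begin{align*}
F&=(M\nabla)\cdot(M\nabla w)-\Delta w+\Phi_t\cdot M\nabla w,\qquad h=\frac{|\nabla_\xi f|^2}{W^2}f_t,\\
g&=\frac{n-1}W-\frac{|\nabla_\xi f|^2}{r^2W}-\nabla_\xi\cdot\frac{\nabla_\xi f}{rW}-\frac{n-1}R-Af.
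\end{align*}

\begin{lemma}\label{change}
Let $f$ be small in $C^1$.
\begin{itemize}
\item[(i)] The problem \eqref{heat}--\eqref{neumann} is equivalent to
\begin{gather}
\int_\Omega(w_t-F)\varphi+\int_S(f_t-h)\varphi+\int_\Omega\nabla w\cdot\nabla\varphi=0\quad\text{for all }\varphi\in H^1(\Omega),\label{weak}\\
w|_S=Af+g,\label{bc}
\end{gather}
with $(F,h,g)=\cN(z)$.
\item[(ii)] For any function $u$, the norms $\|u\|_{N,\Gamma}$ and $\|u\circ\Phi\|_{N,S}$ are comparable. The same holds for the starred norms.
\item[(iii)] If $S_{\bar R}(\bar\ba)$ is close to $S$ and is the graph of $f_*$, then $\|\bar f\|_N\le C\|f-f_*\|_N$.
\end{itemize}
The constants in {\rm(ii)} and {\rm(iii)} depend on $f$ only through an upper bound for $\|f\|_N$.
\end{lemma}

We may thus work with $|z|_N=\|w\|_{N,S}+\|f\|_N$. Let $z_j=(w_j,f_j)$, $0\le j\le N$, denote the initial values of $\pt^jz$. Compatibility means that $w_j\in H^1(\Omega)$ and that the $z_j$ satisfy, at $t=0$, equation \eqref{weak} differentiated up to $N-1$ times and \eqref{bc} differentiated up to $N$ times. We use the same word for the linear problem, in which $(F,h,g)$ is prescribed.

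\subsection{The spaces}
The rate $\gamma>0$ will be fixed in Section \ref{se:linear}, independently of $N$. Given $\sigma\in\R$, write
\[
\br p_m(t)=\sum_{j=0}^m\|\pt^jp(t)\|_{H^{\sigma+2(m-j)}}.
\]
Let $P^\sigma$ consist of the sums $p=p_\infty+\tilde p$, with $p_\infty$ independent of time, for which
\[
\|p\|_{P^\sigma}=\br{p_\infty}_N+\|\br{\tilde p}_N\|_{L^2_\gamma}<\infty .
\]
We call $p_\infty$ the limit of $p$. Set $P^{\sigma,\tau}=\{p\in P^\sigma:p_t\in P^\tau\}$. The spaces for $z$ and for $(F,h,g)$ are
\[
X=P^{2,0}(D\setminus S)\times P^{7/2,1}(S),\qquad
Y=P^0(\Omega\setminus S)\times P^1(S)\times P^{3/2,-1}(S).
\]

\begin{lemma}\label{algebra}
The map $\cN:X\to Y$ is analytic near $0$ and vanishes there to second order. Moreover, $\cN(z)_\infty=\cN(z_\infty)$.
\end{lemma}

\begin{proof}
On $S$ and on $D\setminus S$, for $\sigma\ge0$ and $m>n/2+4$, we have at each time
\begin{equation}\label{product}
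\br{pq}_m\le C\big(\br p_{m-2}\br q_m+\br p_m\br q_{m-2}\big).
\end{equation}
Indeed, we must bound $\pt^ip\,\pt^lq$ in $H^s$, where $s=\sigma+2(m-i-l)$ and, by symmetry, $i\le l$. If $l\ge2$, then $s'=\sigma+2(m-2-i)$ satisfies $s'\ge s$ and $s'\ge m-4>n/2$, so the first inequality of (T1) applies. If $l\le1$, both factors are bounded in $L^\infty$ by $\br\cdot_{m-2}$, and the second applies.

Since $\sup_t\br p_{N-1}\le C\|p\|_{P^\sigma}$, it follows that $P^\sigma$ is a Banach algebra, on which $p\mapsto p_\infty$ is multiplicative. By the product rule, $P^{5/2,0}$ is a Banach algebra too.

Now $F$ is a power series in $\nabla w$, $\nabla^2w$, $\Phi_t$, $\nabla\Phi-I$ and $\nabla^2\Phi$. These lie in $P^0(D\setminus S)$, and $F$ vanishes off the shell. Likewise $h$ is a power series in $f,\nabla_\xi f,f_t\in P^1$. Finally $g=g_0+\nabla_\xi\cdot g_1$, where $g_0,g_1$ are power series in $f,\nabla_\xi f\in P^{5/2,0}$, and the divergence maps $P^{5/2,0}$ to $P^{3/2,-1}$. None of these series has a constant or linear term.
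\end{proof}

\begin{lemma}\label{extension}
For compatible data with $\|f(0)\|_N$ small, there is $z^0\in X$ such that $z^0_\infty=0$, $\pt^jz^0(0)=z_j$ for $j\le N$, and $\|z^0\|_X\le C|z(0)|_N$.
\end{lemma}

\begin{proof}
We first gain half a derivative for $f_j$. Write $Af+g=Bf+\alpha:\nabla_\xi^2f+\beta$, where $\alpha,\beta$ are smooth functions of $(f,\nabla_\xi f)$ that vanish at $0$. The $j$-th time derivative of \eqref{bc} reads
\[
\big(B+\alpha(f_0,\nabla_\xi f_0):\nabla_\xi^2\big)f_j=w_j|_S+q_j.
\]
Here $q_j$ contains at most one derivative of $f_j$ and at most two of each $f_i$ with $i<j$. In each of its terms, all factors but one have index at most $j/2$. So (T1) bounds $q_j$ in $H^{2(N-j)+1}$ by $C\|f(0)\|_N$. Since $\alpha$ is small in $H^{2N+1}$, the operator on the left is invertible from $H^{s+2}$ to $H^s$ for $0\le s\le2N+1$. Hence $\|f_j\|_{H^{2(N-j)+5/2}}\le C|z(0)|_N$.

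Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
\[
z^0=\sum_{j=0}^N\frac{t^j}{j!}\chi(t\Lambda)z_j.
\]
For $f_j$ we use $\Lambda=1-\Delta_\xi$. For $w_j$ we use $\Lambda=1-\Delta$, separately on each side of $S$, after extending to $\R^n$. Then $z^0$ has bounded support in time and the required initial derivatives. Its bound follows from Plancherel's theorem, which gives
\begin{equation}\label{plancherel}
\|\pt^i(t^j\chi(t\Lambda)p)\|_{L^2_\gamma H^{s+2(j-i)+1}}\le C\|p\|_{H^s}.\qedhere
\end{equation}
\end{proof}

\section{A-priori estimates for the linear problem}\label{se:linear}

Let $\cH=L^2(\Omega)\times H^1(S)$ and $\cV=\{z\in H^1(\Omega)\times H^1(S):w|_S=Af\}$. Define
\[
b(z,\varphi)=\int_\Omega w\varphi+\int_Sf\varphi,\qquad Q(z,z')=\int_\Omega ww'+\int_SfAf'.
\]
The form $Q$ is symmetric and bounded on $\cH$, and
\begin{equation}\label{key}
Q(z,z')=b(z,w')\qquad\text{for }z\in\cH,\ z'\in\cV.
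\end{equation}
The tangent space to the family of steady spheres is
\[
\cK=\{(Af,f):f=c_0+c\cdot\xi,\ c_0\in\R,\ c\in\R^n\}\subset\cV.
\]
Here $Af=-(n-1)c_0/R^2$ is a constant. Put
\[
\cH_0=\Big\{z\in\cH:b(z,1)=0,\ \int_Sf\xi=0\Big\},\qquad \cV_0=\cV\cap\cH_0.
\]
The hypothesis $\zeta_R>0$ is used only in the next lemma.

\begin{lemma}[Positivity and spectral gap]\label{gap}
\leavevmode
\begin{itemize}
\item[(i)] We have $\cH=\cH_0\oplus\cK$, and the sum is $Q$-orthogonal. The form $b$ pairs $\cK$ nondegenerately with the affine functions.
\item[(ii)] On $\cH_0$, the form $Q$ is an inner product equivalent to that of $\cH$.
\item[(iii)] There is $\mu>0$ such that $\int_\Omega|\nabla w|^2\ge\mu Q(z,z)$ for $z\in\cV_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An element $k\in\cK$ has $b(k,1)=|S||\Omega|\zeta_Rc_0$ and $\int_Sf\xi=|S|c/n$. If $c_0=0$, then also $b(k,x)=R|S|c/n$. This gives the splitting and the nondegeneracy. Orthogonality follows from \eqref{key}, since the first component of $k$ is constant.

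(ii) Let $\bar w$ be the mean of $w$, and let $m=\int_Sf=-\int_\Omega w$. The function $f^\perp=f-m/|S|$ contains only harmonics of degree at least $2$, and
\[
Q(z,z)=\|w-\bar w\|_{L^2}^2+\zeta_Rm^2+\int_Sf^\perp Af^\perp\ge C^{-1}\|z\|_{\cH}^2.
\]

(iii) By \eqref{key}, the trace and Poincar\'e inequalities, and (ii),
\[
Q(z,z)=b(z,w)=b(z,w-\bar w)\le CQ(z,z)^{1/2}\|\nabla w\|_{L^2}.\qedhere
\]
\end{proof}

The space $\cV$ is dense in $\cH$, because the trace of $w$ can be adjusted in an arbitrarily thin shell. Hence $\cV_0$ is dense in $\cH_0$. By (ii) and (iii), $\cV_0$ is complete for the form $\int_\Omega\nabla w\cdot\nabla w'$. This form therefore defines a self-adjoint operator $L\ge\mu$ on $(\cH_0,Q)$, with form domain $\cV_0$. We fix $\gamma=\mu/2$.

\begin{prop}\label{linear}
Let $(F,h,g)\in Y$ have limit zero, and let $z_0,\dots,z_N\in H^1(\Omega)\times H^1(S)$ be compatible with it. Then \eqref{weak}--\eqref{bc} has a unique solution with $z(0)=z_0$, $z\in H^1_{\rm loc}\cH$ and $w\in L^2_{\rm loc}H^1(\Omega)$. It satisfies $\pt^jz(0)=z_j$ for $j\le N$, its limit $z_\infty$ lies in $\cK$, and
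\[
\|z\|_X+\sup_{t\ge0}e^{\gamma t}|z(t)-z_\infty|_N\le C\Big(\|(F,h,g)\|_Y+\sum_{j=0}^N\|z_j\|_{H^1\times H^1}\Big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: removing $g$.} Let $\phi=B^{-1}g\in P^{7/2,1}$. The pair $(w-nR^{-2}E\phi,\ f+\phi)$ satisfies \eqref{bc} with $g=0$. It satisfies \eqref{weak} with the data
\[
F-nR^{-2}(\pt-\Delta)E\phi,\qquad h+\phi_t.
\]
This substitution preserves compatibility and is bounded in all the norms involved. So we may assume $g=0$, that is, $z(t)\in\cV$. Put $G=(F,h)$.

\smallskip
\emph{Step 2: the energy estimate.} Every $\varphi\in H^1(\Omega)$ is an affine function plus the first component of an element of $\cV_0$. To see this, subtract a linear function so that $\varphi|_S$ is orthogonal to $\xi_1,\dots,\xi_n$, and thus lies in the range of $A$. Then use $\cV=\cV_0\oplus\cK$.

Write $z=y+k$ with $y\in\cV_0$ and $k\in\cK$, and let $\Pi$ be the projection onto $\cH_0$ along $\cK$. By \eqref{key} and Lemma \ref{gap}(i), equation \eqref{weak} is equivalent to the pair
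\begin{gather}
y_t+Ly=\Pi G,\label{yeq}\\
b(k_t,\varphi)=b(G-y_t,\varphi)-\int_\Omega\nabla w\cdot\nabla\varphi\quad\text{for affine }\varphi.\label{keq}
\end{gather}
The spectral theorem solves \eqref{yeq} uniquely. Squaring the equation for $y^\gamma=e^{\gamma t}y$ gives, in the norm defined by $Q$,
\[
\|y^\gamma_t\|^2+\|(L-\gamma)y^\gamma\|^2+\frac d{dt}\|(L-\gamma)^{1/2}y^\gamma\|^2=\|e^{\gamma t}\Pi G\|^2.
\]
Since $L-\gamma\ge L/2$, this bounds $y_t$ in $L^2_\gamma\cH$ and $y$ in $L^2_\gamma\cV\cap L^\infty_\gamma\cV$.

The gradient $\nabla w$ depends only on $y$, so \eqref{keq} now determines $k_t$ and bounds it in $L^2_\gamma$. Hence $k$ has a limit $z_\infty\in\cK$. Young's convolution inequality bounds $k-z_\infty=-\int_t^\infty k_t$ in $L^2_\gamma\cap L^\infty_\gamma$. Altogether,
\begin{equation}\label{basic}
\|z_\infty\|_{\cV}+\|z_t\|_{L^2_\gamma\cH}+\|z-z_\infty\|_{L^2_\gamma\cV\cap L^\infty_\gamma\cV}\le C\big(\|G\|_{L^2_\gamma\cH}+\|z_0\|_{\cV}\big).
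\end{equation}

\smallskip
\emph{Step 3: time derivatives.} For $j\le N$, let $z^{(j)}$ be the solution with data $\pt^jG$ and $z_j$. For $j<N$, compatibility shows that $z_j+\int_0^tz^{(j+1)}$ solves the same problem as $z^{(j)}$. Thus $z^{(j)}=\pt^jz$, and \eqref{basic} applies to each of these derivatives. For $j\ge1$ the limit is zero, since $z^{(j)}=\pt z^{(j-1)}\in L^2_\gamma\cH$.

\smallskip
\emph{Step 4: space derivatives.} Subtract the steady solution $z_\infty$ from $z$. For $j=N,N-1,\dots,0$ in turn, apply (T3) to $\pt^jw$ with
\[
m=2(N-j),\qquad p=\pt^j(F-w_t),\qquad q=\pt^j(h-f_t).
\]
We have $p\in L^2_\gamma H^m$ and $q\in L^2_\gamma H^{m+1}$, by Step 3 if $j=N$ and by the preceding stage otherwise. It follows that $\pt^jw\in L^2_\gamma H^{m+2}$. The equation $A\pt^jf=\pt^jw|_S$ then gives $\pt^jf\in L^2_\gamma H^{m+7/2}$. If $D\ne\Omega$, we shrink the domain at each stage, ending with $D$.

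This bounds $\|z\|_X$. The supremum is bounded by (T2), except for its $H^1(\Omega)$ terms, which come from Step 3.
\end{proof}

Steps 1, 2 and 4 with $N=0$ also apply on a time interval of length at most $1$, where there is no need to subtract a limit. For a solution with zero initial value they give
\begin{multline}\label{short}
\|w_t\|_{L^2L^2(\Omega)}+\|w\|_{L^2H^2(D\setminus S)}+\|f_t\|_{L^2H^1}+\|f\|_{L^2H^{7/2}}\\
\le C\big(\|F\|_{L^2L^2}+\|h\|_{L^2H^1}+\|g\|_{L^2H^{3/2}}+\|g_t\|_{L^2H^{-1}}\big),
\end{multline}
with $C$ independent of the interval.

\section{Global existence and asymptotic stability}\label{se:global}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The limit as an unknown.} To a small $k=(Af_k,f_k)\in\cK$, with $f_k=c_0+c\cdot\xi$, attach the sphere given by
\[
\bar\ba=c,\qquad \frac{n-1}{\bar R}=\frac{n-1}R+Af_k.
\]
Then $\bar R=R+c_0+O(c_0^2)$. This sphere is the graph of
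\[
c\cdot\xi+\sqrt{\bar R^2-|c|^2+(c\cdot\xi)^2}-R=:f_k+\rho(k),
\]
where $\rho$ is analytic with values in each $H^s(S)$ and $\rho(k)=O(|k|^2)$. By construction, $k+(0,\rho(k))$ is a steady solution of the nonlinear problem.

Fix a smooth $\theta(t)$ that equals $0$ for $t\le1$ and $1$ for $t\ge2$. For small $z\in X$ with $z_\infty\in\cK$, put $\rho=\rho(z_\infty)$ and
\[
\hat z=z+(0,\theta\rho),\qquad \cM(z)=\cN(\hat z)+(0,-\theta_t\rho,\theta A\rho).
\]
Then $\hat z$ solves the nonlinear problem exactly when $z$ solves \eqref{weak}--\eqref{bc} with data $\cM(z)$. Since $\hat z_\infty$ is steady, $\cN(\hat z_\infty)=(0,0,-A\rho)$. Hence \emph{$\cM(z)$ has limit zero}. By Lemma \ref{algebra}, $\cM(0)=0$ and
\begin{equation}\label{lip}
\|\cM(z)-\cM(z')\|_Y\le C(\|z\|_X+\|z'\|_X)\|z-z'\|_X.
\end{equation}

\smallskip
\emph{The contraction.} Let
\[
\cB=\{z\in X:\ z_\infty\in\cK,\ \ \pt^jz(0)=z_j\text{ for }j\le N,\ \ \|z\|_X\le K\delta\}.
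\]
This set is closed. For large $K$ it is nonempty, by Lemma \ref{extension}. For $z\in\cB$ the data $\cM(z)$ are compatible with $z_0,\dots,z_N$, because the compatibility conditions involve $z$ only through these initial derivatives. Let $\cT z$ be the solution given by Proposition \ref{linear}, with its first component restricted to $D$. That proposition and \eqref{lip} yield
\[
\|\cT z\|_X\le C(\delta+K^2\delta^2),\qquad \|\cT z-\cT z'\|_X\le CK\delta\|z-z'\|_X.
\]
With $K\ge2C$ and $\epsilon$ small, $\cT$ is a contraction of $\cB$.

Its fixed point $z$ is the restriction of a solution on all of $\Omega$ with data $\cM(z)$. So $\hat z$ is a global solution of the nonlinear problem, and Proposition \ref{linear} gives
\[
|z_\infty|\le C\delta,\qquad |\hat z(t)-\hat z_\infty|_N\le C\delta e^{-\gamma t}.
\]
Take for $S_{\bar R}(\bar\ba)$ the sphere attached to $z_\infty$. Then $\bar u\circ\Phi=w-w_\infty$, and Lemma \ref{change} gives the estimate in the theorem.

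\smallskip
\emph{Uniqueness.} Let $z^1=\hat z$, and let $z^2$ be a classical solution that agrees with $z^1$ up to a time $t_1\ge0$. By \eqref{stefan}, their velocities also agree at $t_1$. By continuity, on a short interval starting at $t_1$, both solutions have $\|f\|_{C^4}$, $\|f_t\|_{C^1}$ and the $C^2$ norms of $w$ on the two halves of the shell bounded by $C\epsilon$.

Let $(w,f)=z^1-z^2$ and $(F,h,g)=\cN(z^1)-\cN(z^2)$. The mean value theorem shows the following, with all coefficients of size $O(\epsilon)$ in the norms indicated.
\begin{itemize}
\item $F$ is linear in $f_t$ and in the space derivatives of $w$ and $f$ up to order two, with bounded coefficients supported in the shell.
\item $h$ is linear in $f,\nabla_\xi f,f_t$, with coefficients in $C^1(S)$.
\item $g=g_0+\nabla_\xi\cdot g_1$, where $g_0,g_1$ are linear in $f,\nabla_\xi f$, with coefficients that are $C^3$ in $\xi$ and $C^1$ in $t$.
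\end{itemize}
So the right side of \eqref{short} is finite and at most $C\epsilon$ times the left side. Hence $z^1=z^2$ on this interval, and therefore at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Run the contraction above at order $N-1$, with $\delta=\|(u,f)(0)\|_N^*$, and write $\|\cdot\|$ for the norms of that order. We show that the iterates stay bounded at order $N$ for $t\ge t_0$.

Let $0\le\vartheta(t)\le1$ be smooth and equal to $1$ for $t\ge t_0$. If $t_0>0$, let it vanish near $t=0$. Put
\[
\tn p=\|p\|+\br{p_\infty}_N+\|\vartheta\br{\tilde p}_N\|_{L^2_\gamma},
\]
and define $\tn\cdot$ on $X$ and $Y$ accordingly. By \eqref{product} with $m=N$,
\[
\tn{pq}\le C\big(\|p\|\,\tn q+\tn p\,\|q\|\big),
\]
where $C$ does not depend on $\vartheta$. Summing the power series of Lemma \ref{algebra}, we get $\tn{\cM(z)}\le C\delta\tn z$ on $\cB$.

Start the iteration at the function $z^0$ of Lemma \ref{extension}. If $t_0>0$, use the one of order $N-1$, which is smooth for $t>0$. If $t_0=0$, use the one of order $N$; it has $\|z^0\|\le C\delta$ by \eqref{plancherel}. In both cases $z^0\in\cB$ for suitable $K$, and $\tn{z^0}<\infty$.

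Let $z$ be an iterate with $\tn z<\infty$, and let $\cT z=(w,f)$. Then $\vartheta\cT z$ solves the linear problem with data
\[
\vartheta\cM(z)+(\vartheta_tw,\vartheta_tf,0).
\]
These data are compatible to order $N$: with zero initial derivatives if $t_0>0$, and with $z_0,\dots,z_N$ if $t_0=0$. In the latter case each iterate inherits the initial derivative $z_N$. In the norms of order $N$, every term in which $\vartheta$ is differentiated is controlled by the norms of order $N-1$. So Proposition \ref{linear} at order $N$ gives
\[
\tn{\cT z}\le C\delta\tn z+C',
\]
where only $C'$ depends on $\vartheta$ and the data. If $C\delta<1$, the iterates are bounded in $\tn\cdot$. By weak compactness, so is their limit. Now (T2) and Lemma \ref{change} give the claim.
\end{proof}

\appendix
\section{Proof of Lemma \ref{change}}

(i) We have $(\nabla u)\circ\Phi=M\nabla w$ and $u_t\circ\Phi=w_t-\Phi_t\cdot M\nabla w$. So \eqref{heat} becomes $w_t-\Delta w=F$ in $\Omega\setminus S$.

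Near $\Gamma$ let $\psi=|\Phi^{-1}|=|x|-f(t,\xi)$. On $\Gamma=\{\psi=R\}$ we have $|\nabla\psi|=W/r$ and $V=f_t/|\nabla\psi|$. The tangential derivatives of $w$ do not jump across $S$, so $[\nabla v]=[\xi\cdot\nabla w]\nabla\psi$. Thus \eqref{stefan} becomes
\[
[\xi\cdot\nabla w]=r^2f_t/W^2=f_t-h.
\]
Since $\Phi$ is the identity near $\partial\Omega$, these two equations and \eqref{neumann} are together equivalent to \eqref{weak}.

Finally, extend $\nu=(r\xi-\nabla_\xi f)/W$ as a unit field that is constant along rays. Its divergence on $\Gamma$ is
\[
\kappa=\frac{n-1}W-\frac1r\nabla_\xi\cdot\frac{\nabla_\xi f}W=\frac{n-1}R+Af+g,
\]
which gives \eqref{bc}.

\smallskip
(ii) Count $\pt$ as two derivatives. By induction, a derivative of $u$ of order $1\le m\le2N+1$, composed with $\Phi$, is a sum of products. Each product consists of a bounded coefficient, one derivative of $w$ of order $m_0\ge1$, and derivatives of $\Phi$ of orders $m_i\ge2$, where
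\[
m_0+\sum_{i\ge1}(m_i-1)\le m.
\]
At most one factor has order above $N+1$. We put the factor of highest order in $L^2$ and the others in $L^\infty$, by Sobolev embedding. The derivatives of $w$ are expressed through those of $u$ in the same way. Off the shell, $u=w$. The starred norms are treated identically.

\smallskip
(iii) Put $d=f-f_*$ and $x=\bar\ba+(\bar R+s)\omega$, with $\omega\in\Sp$. The function $|x|-R-f_*(x/|x|)$ is smooth in $(\omega,s)$, vanishes at $s=0$, and has $s$-derivative close to $1$. On $\Gamma$ it equals $d(t,x/|x|)$, and $s=\bar f(t,\omega)$. Hence
\[
\bar f=d\,q(\omega,d)
\]
with $q$ smooth, where $d$ is evaluated at $\xi=x/|x|$.

Differentiate this implicitly. A derivative of $\bar f$ of order $1\le m\le2N+2$ is a sum of products of a bounded coefficient and one or more derivatives of $d$. Their orders $m_i\ge0$ satisfy $\sum(m_i-1)_+\le m-1$. Again at most one factor has order above $N+1$. Since $\omega\mapsto\xi$ is a diffeomorphism $C^1$-close to the identity, we conclude as in (ii).\qed

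\begin{thebibliography}{99}
\bibitem{Lu} S. Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.} {\bf 1} (1990), 101--111.
\end{thebibliography}

\end{document}
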